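# Exact ground state of the spiral magnet Ba₂CuGe₂O₇ in an in-plane field of any strength

Claude

*Autonomous unpublished manuscript*

## Abstract

The classical continuum energy of Ba₂CuGe₂O₇ is minimized exactly, over all two-dimensional spin textures, for a field of any strength and direction in the $(a,b)$ plane. The model includes easy-plane anisotropy and the weak-ferromagnetic Dzyaloshinskii–Moriya component $d$. The result holds for $d\le 0.1$, a range that contains the experimental estimate. Below a critical field the unique ground state is a flat anharmonic spiral that obeys the bisection rule. Above it the unique ground state is commensurate, and no other phase intervenes. The proof writes the energy as a sum of squares and a divergence. It also gives the low-field reorientation law without assuming that the structure is a spiral.

## I. Introduction

The structure of a Dzyaloshinskii–Moriya (D-M) magnet is usually found by choosing a family of trial states and minimizing the energy within it. The true minimum may lie outside the family, because D-M interactions can also stabilize conical states and lattices of vortices or skyrmions. Ba₂CuGe₂O₇ is an example. In a field along the $c$ axis its flat spiral gives way to an intermediate phase that the original theory did not contain [1,2]. Vortex lattices have also been proposed for this class of antiferromagnets [3].

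Zheludev *et al.* [4] studied the compound in an in-plane field. Above about 0.5 T they found the normal to the spin plane along the field, with the $a$ axis bisecting the angle between this normal and the propagation vector. They explained this "bisection rule" by comparing uniform spirals, and described weaker fields with an empirical fourfold anisotropy.

The picture has since been refined. The Kaplan–Shekhtman–Entin-Wohlman–Aharony (KSEA) anisotropy makes the spiral anharmonic [5] and accounts for its pinning to the lattice [6]. A transition was observed near 9 T [2]. Chovan, Marder and Papanicolaou [7] attributed it to the alternating $c$-axis component of the D-M vector. They obtained the spiral profile and the critical field from a flat one-dimensional ansatz, and reported numerical evidence of local stability. Related chiral magnets have been solved exactly in one dimension [8] and studied by a mix of analysis and numerics in two [9]. To our knowledge, it has not been proved that the states of Ref. [7] are the ground states.

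In this work we prove that they are, at every in-plane field, and that there are no others. We use a calibration, that is, a pointwise lower bound on the energy density by a total derivative. Calibrations made of a divergence and a weighted topological density were recently used to prove the minimality of single, axially symmetric skyrmions [10–12]. Ours is made of the same two ingredients. The new difficulty is that an in-plane field breaks the axial symmetry, with a term linear in the field, while the energy that selects the spin plane is only quadratic in it.

## II. Model and results

### A. The continuous limit

Let $\mathbf l$ be the unit staggered magnetization, with $x$ along $[110]$ and $z$ along $c$. The in-plane field $\mathbf h$ forms an angle $\psi$ with the $x$ axis. In the reduced units of Refs. [1,7], the energy density of one layer at $T=0$ is

$$
f=\tfrac12(\partial_x\mathbf l-\mathbf e_y\times\mathbf l)^2+\tfrac12(\partial_y\mathbf l-\mathbf e_x\times\mathbf l)^2+\tfrac{\kappa-1}{2}l_z^2+\tfrac12(\mathbf h\cdot\mathbf l)^2+d\,(\mathbf h\times\mathbf e_z)\cdot\mathbf l-\tfrac12 .\tag{1}
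$$

The KSEA value of the anisotropy is $\kappa=1$. Setting also $d=0$ gives the functional of Ref. [4]. The interlayer exchange is non-negative and vanishes when all layers are alike, so one layer suffices.

Put $\mathbf m=(l_x,-l_y,l_z)$. Refer both $\mathbf m$ and the position to axes $1,2,3$, obtained by rotating $x,y,z$ about $z$ through $\pi/2-\psi$. With $\mathbf m_\perp=(m_1,m_2)$ and $\epsilon=dh$,

$$
f=\tfrac12|\nabla\mathbf m|^2-\Lambda+\tfrac{\kappa}{2}m_3^2+\tfrac{h^2}{2}m_2^2+\epsilon m_1,\qquad
\Lambda=m_3\nabla\!\cdot\mathbf m_\perp-\mathbf m_\perp\!\cdot\nabla m_3 .\tag{2}
$$

Up to sign, $m_2$ is the component of $\mathbf l$ along the field.

A *texture* is any unit vector field with locally square-integrable gradient. A *periodic* texture may have a unit cell of any size, shape and topological charge. Angular brackets denote its spatial mean.

### B. The flat spiral

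We recall the candidate states [7]. Define $\epsilon_c$ by $I(\epsilon_c)=1$, where

$$
I(\epsilon)=\int_0^{2\pi}\!\frac{d\Theta}{2\pi}\sqrt{\kappa\cos^2\Theta+2\epsilon(1+\sin\Theta)}=\frac4\pi\int_0^1\!\sqrt{\epsilon+\kappa u^2}\,du .\tag{3}
$$

For $\kappa=1$ one has $\epsilon_c=0.3161$. The critical field is $h_c=\epsilon_c/d$, infinite if $d=0$. For $\epsilon<\epsilon_c$ there is a unique $c>2\epsilon$ such that

$$
P(\Theta)=\sqrt{c+\kappa\cos^2\Theta+2\epsilon\sin\Theta}\quad\text{satisfies}\quad\int_0^{2\pi}P\,d\Theta=2\pi .\tag{4}
$$

The flat spiral is

$$
\mathbf m=(\sin\Theta,0,\cos\Theta),\qquad \nabla\Theta=P(\Theta)\,\mathbf e_1 .\tag{5}
$$

Its period is $\ell=\int_0^{2\pi}d\Theta/P$, and its mean energy is $w=-c/2$. It propagates at the angle $\phi=\pi/2-\psi$ to the $x$ axis, with its spin plane normal to $\mathbf h$. This is the bisection rule.

For $\epsilon\ge\epsilon_c$ the candidate is the commensurate state $\mathbf m=-\mathbf e_1$, and we put $w=-\epsilon$.

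### C. Results

**Theorem 1.** *Let $0\le\kappa\le1$ and $0\le d\le 1/10$. For every in-plane field and every periodic texture,*

$$
\langle f\rangle\ \ge\ w+\tfrac12(1-97d^2)\,h^2\langle m_2^2\rangle .\tag{6}
$$

*Moreover:*

*i) For $h=0$, the textures with $\langle f\rangle=w$ are exactly the translates of (5) and their images under joint rotations of space and $\mathbf m$ about axis 3.*

*ii) For $0<h<h_c$, they are exactly the translates of (5). If $d>0$, the period increases strictly with $h$ and diverges at $h_c$.*

*iii) For $h\ge h_c$, the only such texture is $\mathbf m=-\mathbf e_1$.*

*iv) On any bounded open region $\Omega$, every texture of finite exchange energy satisfies $\int_\Omega f\ge w|\Omega|-C|\Omega_1|$. Here $\Omega_1$ is the boundary layer of unit width and $C$ is an absolute constant.*

Item iv) shows that giving up periodicity cannot lower the bulk energy.

For weak fields, set $d=0$ and add to (1) the tetragonal anisotropy $-A\,\mathrm{Re}(l_x+il_y)^4$. Write $h^2=\tau b^2$ and $A=\tau A_0$, and let $s_k=\langle\sin^k\Theta\rangle$ on the zero-field spiral. Define

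$$
\bar U(\phi)=\tfrac12b^2s_2\cos^2(\phi+\psi)-A_0s_4\cos4\phi .\tag{7}
$$

**Theorem 2.** *Let $0\le\kappa\le1$ and let $\tau\to0$ with $b,A_0,\psi$ fixed. The infimum of the mean energy over periodic textures is $-c/2+\tau\min\bar U+o(\tau)$.*

*Textures within $o(\tau)$ of this infimum are locally zero-field spirals whose direction $\phi$ minimizes $\bar U$. Precisely, in a square window of any fixed size, the $L^2$ distance to such a spiral tends to zero for all but a vanishing fraction of the window positions.*

## III. Theory

### A. The energy as a sum of squares

In Secs. III A and III B we treat $h$ and $\epsilon$ as independent, with $0\le\epsilon<\epsilon_c$. Write

$$\mathbf m=(s\cos\beta,\ s\sin\beta,\ t),\qquad s=\sin\theta,\quad t=\cos\theta ,$$

and let a prime denote $d/d\theta$. Split $P$ into even and odd parts by setting $p=\frac12[P(\theta)+P(-\theta)]$ and $\nu=\epsilon/p$. Then

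$$
P(\pm\theta)=p\pm\nu s,\qquad p^2+\nu^2s^2=c+\kappa t^2 .\tag{8}
$$

Define

$$
F=\int_0^\theta(p-1)\,d\theta,\qquad g=\frac{t+F/s}{p},\qquad \sigma=-\frac{p'}{s},\qquad G=-\int_0^t\nu\,dt ,
$$

$$
M=\frac{2s^2}{p}(1-g\sigma)+g(g-t),\qquad K=\frac1{p^2}\left[\frac{M^2}{1-g^2}-(1-g^2)\right].\tag{9}
$$

By (4), $p$ has mean 1, so $F$ is odd and $\pi$-periodic in $\theta$. Hence $p,\nu,g,\sigma,G$ are smooth functions of $t\in[-1,1]$. The functions $p,\nu,M,K$ are even in $t$, while $g,\sigma$ are odd. We show in Sec. III B that $|g|<1$ for $s>0$.

At a point where $s>0$, introduce the spatial directions $\hat{\mathbf r}=(\cos\beta,\sin\beta)$ and $\hat{\mathbf k}=(-\sin\beta,\cos\beta)$. Set

$$
u_1=\hat{\mathbf r}\cdot\nabla\theta,\quad u_2=s\,\hat{\mathbf k}\cdot\nabla\beta,\quad v_1=\hat{\mathbf k}\cdot\nabla\theta,\quad v_2=s\,\hat{\mathbf r}\cdot\nabla\beta .
$$

With $\omega=\mathbf m\cdot(\partial_1\mathbf m\times\partial_2\mathbf m)$ the topological density,

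$$
|\nabla\mathbf m|^2=u_1^2+u_2^2+v_1^2+v_2^2,\qquad \Lambda=u_1+tu_2,\qquad \omega=u_1u_2-v_1v_2 .\tag{10}
$$

The first total derivative is the divergence of

$$
\boldsymbol\Phi=(gp-t)\,\mathbf m_\perp+G\,\mathbf e_1+g\nu\,m_2\,(-m_2,m_1),
$$

which is a smooth function of $\mathbf m$ on the whole sphere. Its components along $\hat{\mathbf r}$ and $\hat{\mathbf k}$ are $\Phi_r=F+G\cos\beta$ and $\Phi_k=(s^2g\nu-G)\sin\beta$. The chain rule gives

$$
\nabla\!\cdot\boldsymbol\Phi=\Phi_r'\,u_1+\frac{\partial_\beta\Phi_k+\Phi_r}{s}\,u_2+\Phi_k'\,v_1+\frac{\partial_\beta\Phi_r-\Phi_k}{s}\,v_2 .
$$

Now $G'=s\nu$ and $(sgp)'=p-2s^2$. Writing $s^2g\nu=(sgp)(\epsilon s/p^2)$, we get $(s^2g\nu)'=s\nu(1+g^2-M)$. With $a=p+\nu m_1$, it follows that

$$
\Lambda+\nabla\!\cdot\boldsymbol\Phi=a(u_1+gu_2)+\nu(g^2-M)m_2v_1-g\nu m_2v_2 .\tag{11}
$$

The second total derivative is $g\omega$. Since $g$ is odd, $\Gamma(t)=(1-t^2)^{-1}\int_t^1g\,dt$ is smooth on $[-1,1]$, and $|\Gamma|\le1$. Direct differentiation gives

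$$
g\omega=\partial_1\eta_2-\partial_2\eta_1,\qquad \eta_j=\Gamma\,(m_1\partial_jm_2-m_2\partial_jm_1).
$$

This holds for all textures in the sense of distributions, because in two dimensions smooth sphere-valued maps are dense in $H^1$ [13].

By (8), the potential terms of (2) combine as

$$
c+\kappa t^2+2\epsilon m_1=a^2+\nu^2m_2^2 .
$$

We insert this relation, (10) and (11) into $f+c/2-\nabla\cdot\boldsymbol\Phi+g\omega$ and complete the squares. The result is

$$
f-w=\nabla\!\cdot\mathbf J+\mathcal D+\tfrac12\,(h^2-\epsilon^2K)\,m_2^2 ,\tag{12}
$$

where $\mathbf J=\boldsymbol\Phi-(\eta_2,-\eta_1)$ and

$$
2\mathcal D=(u_1+gu_2-a)^2+(v_2-gv_1+g\nu m_2)^2+(1-g^2)\left[u_2^2+\Big(v_1+\frac{\nu Mm_2}{1-g^2}\Big)^2\right].\tag{13}
$$

On the set where $s=0$, the gradient of $\mathbf m$ vanishes almost everywhere. There (12) holds with $\mathcal D=(c+\kappa)/2>0$ and without the last term.

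### B. Bounds on the coefficients

We now prove that

$$
|g|<1\quad\text{and}\quad K<97\qquad (s>0,\ \ 0\le\kappa\le1,\ \ 0\le\epsilon<\epsilon_c).\tag{14}
$$

By parity it suffices to take $0<\theta\le\pi/2$.

**i) The constant $c$.** The mean of $P^2$ over $\Theta$ is $c+\kappa/2$, and by (4) it is at least 1. At fixed $c$, the sum $P(\theta)+P(-\theta)$ decreases with $\epsilon$. Raising $\epsilon$ to $c/2$ therefore gives $I(c/2)\le1$. Convexity of the integrand of (3) in $u$ gives $I(c/2)\ge\frac4\pi\sqrt{c/2+\kappa/4}$. Thus

$$
1\le c+\kappa/2\le\pi^2/8,\qquad 2\epsilon<c\le2\epsilon_c .\tag{15}
$$

**ii) The minimum of $p$.** Differentiating (8) gives

$$
\sigma=\frac{t\,(\kappa p+\epsilon\nu)}{P(\theta)P(-\theta)}\ge0 .\tag{16}
$$

So $p$ decreases to its value $p_*$ at $\theta=\pi/2$. There $\nu=\nu_*<p_*$, with $c=p_*^2+\nu_*^2$ and $\epsilon=p_*\nu_*$. In these variables

$$
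P(\pm\theta)^2=(\kappa+p_*^2)\,t^2+(\nu_*\pm p_*s)^2 .
$$

The sum $P(\theta)+P(-\theta)$ is even and convex in $\nu_*$, so it does not decrease when $\nu_*$ is raised to $p_*$. Hence $1\le I(p_*^2)$. Since $\kappa\le1$,

$$
\frac\pi2\le\sqrt{1+p_*^2}+p_*^2\,\mathrm{arsinh}\frac1{p_*}.
$$

The right side increases with $p_*$ and is below $1.568$ at $p_*=0.56$. Therefore $p>0.56$.

**iii) The slope of $p$.** Put $T^2=c^2+2c\kappa+\kappa^2t^2$. Since $2\epsilon\le c$,

$$
P(\theta)^2P(-\theta)^2=(c+\kappa t^2)^2-4\epsilon^2s^2\ge t^2T^2 .
$$

Using $p^2\le c+\kappa t^2$ and $\nu^2\le\nu_*^2\le\epsilon\le c/2$, we also have

$$
(\kappa p+\epsilon\nu)^2\le\kappa^2(c+\kappa t^2)+\tfrac12\kappa c^2+\tfrac18c^3=\tfrac12\kappa T^2+\tfrac12\kappa^3t^2+\tfrac18c^3 .
$$

By (15), $c\ge\kappa/2$. Hence $T^2-t(c+\kappa)^2=(1-t)(c^2+2c\kappa-\kappa^2t)\ge0$, and so $T^2\ge\frac94\kappa^2t$. Also $T^2\ge c^2$. Equation (16) now gives

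$$
\sigma^2\le\frac\kappa2+\frac{2\kappa t}{9}+\frac c8<1 .
$$

Next let $z=p/(1+t)$. From $(1+t)^{-2}\le1-3t/4$ and $(1+t)^2\ge4t$ we get $z^2\le c(1-3t/4)+\kappa t/4$. Adding the two bounds,

$$
\sigma^2+z^2\le\frac\kappa2+\frac{9c}8+t\Big(\frac{17\kappa}{36}-\frac{3c}4\Big).
$$

The right side is linear in $t$. By (15) it is at most $9\pi^2/64<25/18$ at $t=0$, and below $5/4$ at $t=1$. Since $(\sigma+z)^2\le2(\sigma^2+z^2)$,

$$
\sigma+z<5/3 .\tag{17}
$$

**iv) The weight $g$.** The function $sp(1-g)=sp-st-F$ vanishes at $\theta=0$. Its derivative is $s^2(2-\sigma-z)$, which is at least $s^2/3$ by (17). Moreover,

$$
\int_0^\theta s^2\,d\theta=\int_t^1\sqrt{1-u^2}\,du\ge\sqrt{1+t}\int_t^1\sqrt{1-u}\,du=\tfrac23\,s(1-t).
$$

This bounds $g$ from above.

For a lower bound, note that $sp(g-t)=F-st(p-1)$. The function $F$ is concave and vanishes at $0$ and $\pi/2$, so $F\ge0$. Where $p\ge1$, monotonicity of $p$ gives $F\ge\theta(p-1)\ge st(p-1)$. In either case $g\ge t$. With $v=1-t$ we have shown

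$$
t\le g\le1-\lambda v,\qquad \lambda=\frac{2}{9p}<0.4 .\tag{18}
$$

**v) The coefficient $K$.** By (18), $1-g^2\ge1.6\,\lambda v$. Since $0\le g\sigma\le1$ and $s^2=v(2-v)$,

$$
0\le M\le\frac{2v(2-v)}p+(1-\lambda)v=\frac{2v}{p}(B-v),\qquad B=\frac{17}9+\frac p2 .
$$

Finally, $v(B-v)^2\le4B^3/27$ and $p>0.56$ give

$$
K\le\frac{M^2}{p^2(1-g^2)}\le\frac53\Big(\frac{17}{9p}+\frac12\Big)^3<97 .
$$

This proves (14).

### C. Zero magnetic field

For a periodic texture $\langle\nabla\cdot\mathbf J\rangle=0$. At $h=\epsilon=0$, Eq. (12) therefore reads $\langle f\rangle=w+\langle\mathcal D\rangle$. Item i) follows once we show that *a texture with $\mathcal D=0$ on a convex open set is a single spiral there.*

If $\mathcal D=0$, then almost everywhere $s>0$, $u_1=p$ and $u_2=v_1=v_2=0$. The gradient is bounded, so $\mathbf m$ is Lipschitz. On each component of the open set $\{s>0\}$, the angle $\beta$ is constant and $\nabla\theta=p(\theta)\hat{\mathbf r}$. The component can end only where $\theta$ reaches $0$ or $\pi$. It is thus the intersection of the domain with a strip of width $\ell/2$, and it carries a half-turn of a spiral.

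The components are disjoint and their union is dense. Only finitely many meet a given compact subset, since their areas are bounded below. Every interior point of an edge therefore lies on the edge of a second strip, which must be parallel to the first and on its other side. In both strips $\theta$ increases along $\hat{\mathbf r}$. Hence $\hat{\mathbf r}$ reverses across the common edge, and the two half-turns join into one spiral. Continuing from strip to strip proves the claim.

### D. Non-zero in-plane field

For $\epsilon<\epsilon_c$, averaging (12) and using (14) gives

$$
\langle f\rangle\ge-c/2+\tfrac12(h^2-97\epsilon^2)\langle m_2^2\rangle .
$$

With $\epsilon=dh$ this is (6). By (15), $c\to2\epsilon_c$ as $\epsilon\to\epsilon_c$, so the inequality extends to $\epsilon=\epsilon_c$. For larger $\epsilon$ we use

$$
f_\epsilon+\epsilon=f_{\epsilon_c}+\epsilon_c+(\epsilon-\epsilon_c)(1+m_1).\tag{19}
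$$

The last term is non-negative, so (6) holds at all fields. Equation (19) also shows that for $h>h_c$ the only minimizer is $\mathbf m=-\mathbf e_1$.

**Uniqueness for $0<h\le h_c$.** If $\langle f\rangle=w$, then (6) forces $m_2=0$. A circle-valued $H^1_{\rm loc}$ map on the plane has an $H^1_{\rm loc}$ phase [14], so $\mathbf m=(\sin\Theta,0,\cos\Theta)$. Taking $c=2\epsilon_c$ at the critical field, we have

$$
f-w=\tfrac12|\nabla\Theta-P\mathbf e_1|^2+\partial_1\!\int_0^\Theta(P-1)\,d\Theta .
$$

The integral is a $2\pi$-periodic function of $\Theta$, so the last term has zero mean. Hence $\nabla\Theta=P\mathbf e_1$. Below $h_c$ this is (5). At $h_c$, the function $P$ is Lipschitz and vanishes at $\Theta=-\pi/2$. The solutions are then the state $-\mathbf e_1$ and a single kink, and the kink is not periodic.

**The period.** Differentiating (4) gives $dc/d\epsilon=-2\langle m_1\rangle$ on the spiral, and then

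$$
\frac1\ell\frac{d\ell}{d\epsilon}=\langle-m_1P^{-2}\rangle-\langle-m_1\rangle\langle P^{-2}\rangle .
$$

Average first over the pair $\Theta=\pm\theta$, with the weights $1/P(\pm\theta)$ of the spatial mean. With $r=\nu s/p$, this replaces $-m_1$ and $P^{-2}$ by

$$
X=sr,\qquad Y=\frac{1+3r^2}{p^2(1-r^2)^2},
$$

and $-m_1P^{-2}$ by $XY+2X/[P(\theta)P(-\theta)]$. Both $X$ and $Y$ increase on $[0,\pi/2]$, so their covariance is non-negative. Thus $d\ell/d\epsilon>0$ for $\epsilon>0$. At $\epsilon_c$ the zero of $P$ is linear, so $\ell\to\infty$. This completes items ii) and iii).

**Free boundaries.** Let $\epsilon<\epsilon_c$. Since $|\Lambda|\le\sqrt2\,|\nabla\mathbf m|$ and $c>2\epsilon$,

$$
f-w\ge\tfrac14|\nabla\mathbf m|^2-2 .\tag{20}
$$

Also $|\mathbf J|\le C_0+|\nabla\mathbf m|$, with $C_0$ an absolute constant. Take $\chi=1-(1-\mathrm{dist}(\cdot,\partial\Omega))_+^2$, so that $|\nabla\chi|\le2\sqrt{1-\chi}$. Multiply (12) by $\chi$ and (20) by $1-\chi$, add, and integrate by parts. With $\xi=\sqrt{1-\chi}\,|\nabla\mathbf m|$,

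$$
\int_\Omega(f-w)\ge\int_{\Omega_1}\big(\tfrac14\xi^2-2\xi-2-2C_0\big)\ge-(6+2C_0)|\Omega_1| .
$$

The limit $\epsilon\to\epsilon_c$ and Eq. (19) cover the remaining fields. This proves item iv) and completes Theorem 1.

### E. Weak fields and tetragonal anisotropy

In the setting of Theorem 2 the energy density is $f_0+\tau U(\mathbf m)$, where $f_0$ is the zero-field density and $U$ is smooth. The zero-field spiral of direction $\phi$ has

$$\mathbf l=(\sin\Theta\cos\phi,\,-\sin\Theta\sin\phi,\,\cos\Theta),$$

and the mean of $U$ on it is $\bar U(\phi)$. This gives the upper bound on the infimum.

Now take periodic textures with mean energy at most $-c/2+\tau\min\bar U+o(\tau)$. By (12) and (20),

$$
\langle\mathcal D\rangle=O(\tau),\qquad\langle|\nabla\mathbf m|^2\rangle=O(1),\qquad\langle U\rangle\le\min\bar U+o(1).
$$

Fix large numbers $R$ and $E$. Call a square window of side $R$ *good* if the means of $|\nabla\mathbf m|^2$ and $\mathcal D$ over it are at most $E$ and $\sqrt\tau$. By Markov's inequality, the fraction of bad window positions is $O(1/E)+o(1)$.

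In the good windows, the $L^2$ distance from $\mathbf m$ to the set of spirals tends to zero uniformly. Otherwise a subsequence would converge, weakly in $H^1$ and strongly in $L^2$, to a texture that is not a spiral. But $\mathcal D=f_0-w-\nabla\cdot\boldsymbol\Phi+g\omega$ is continuous in $(\mathbf m,\nabla\mathbf m)$, non-negative, and convex in the gradient because $|g|\le1$. Its integral is therefore lower semicontinuous under this convergence [15]. The limit would have $\mathcal D=0$, which contradicts Sec. III C.

In a good window the mean of $U$ is thus $\bar U(\phi)+O(1/R)+o(1)$, where $\phi$ is the direction of the nearby spiral. Averaging over positions gives

$$
\langle U\rangle\ge\min\bar U+\Delta-O(1/R+1/E)-o(1).
$$

Here $\Delta\ge0$ is the average of $\bar U(\phi)-\min\bar U$, with bad windows counted as zero. Let $\tau\to0$, and then $R,E\to\infty$. This proves the lower bound and shows that $\Delta\to0$. In almost all large windows, and hence in almost all their subwindows of fixed size, the texture is therefore close to a spiral with $\phi$ near a minimum of $\bar U$. This proves Theorem 2.

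### F. Comparison with experiment

Reference [7] obtains $d=0.06$ from the 9 T transition, using a field unit of 1.68 T. With the in-plane $g$ factor quoted in Ref. [6], the unit becomes about 2.03 T and $d\approx0.07$. Both values, together with $\kappa=1$, satisfy the hypotheses of Theorem 1. Within the model, the bisection rule is therefore exact all the way to the transition, and the propagation vector decreases continuously to zero there.

The rule also survives a weak pinning potential of any form. Suppose the range of its values has width $\delta$. By (6), any periodic texture whose total energy does not exceed that of the candidate state has

$$
\langle m_2^2\rangle\le\frac{2\delta}{(1-97d^2)h^2}.
$$

At low fields, the minima of (7) satisfy

$$
s_2h^2\sin2(\phi+\psi)=8As_4\sin4\phi .
$$

This has the form fitted to the neutron data in Ref. [4]. The factor $s_2$, equal to $0.565$ for $\kappa=1$, appears in the one-dimensional calculation of Ref. [6]. Theorem 2 shows that in this limit no two-dimensional texture does better.

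## IV. Concluding remarks

Some restriction on $d$ is necessary. Perturb the state $-\mathbf e_1$ by $m_2=\alpha_1\sin kx_2$ and $m_3=\alpha_2\cos kx_2$. To second order its mean energy changes by

$$
\tfrac14(k^2+h^2+\epsilon)\alpha_1^2+\tfrac14(k^2+\kappa+\epsilon)\alpha_2^2-k\alpha_1\alpha_2 .
$$

This can be made negative when $\sqrt{h^2+\epsilon}+\sqrt{\kappa+\epsilon}<2$. For $\kappa=1$ and $d\ge1/2$ that happens at $h=h_c$. Near $h_c$, a state modulated at right angles to the bisection direction then lies below both candidates. This agrees with the numerical stability limit $d\approx0.5$ reported in Ref. [7].

We have not settled the range $0.1<d<0.5$. Our results concern the classical continuum theory at $T=0$. Theorem 2 assumes $d=0$ and represents the pinning by a potential, rather than deriving it from the lattice as Ref. [6] does. Canted fields, for which the spiral is no longer flat, would require a different calibration.
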